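\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]

\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{Connectivity Labeling with Multiple Vertex Failures\\ via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained construction of connectivity labels that tolerate \emph{vertex failures}. Each vertex of an $n$-vertex graph $G$ receives a label. For any set $F$ of at most $f$ vertices, the labels of $s$, $t$ and $F$ must reveal whether $s$ and $t$ are connected in $G-F$.

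[Parter, Petruschka and Pettie, STOC 2024] proved that randomized labels of $O(f^3\log^5 n)$ bits suffice. Their proof, like the later improvements, builds a hierarchy of low-degree trees, adds shortcut edges, and then sparsifies the resulting graph.

We reprove their theorem, with the smaller length $O(f^3\log^2 n+f^2\log^4 n)$, from the heavy paths of a single \emph{depth-first search tree}. We sample $O(f^2\log^2 n)$ subgraphs of $G$, and a query consults only subgraphs in which every failed vertex has degree at most $4$. This reduces vertex failures to edge failures, which a few lines of linear algebra handle. Substituting the best known labels for edge failures lowers the length to $O(f^2\log^4 n)$.
\end{abstract}

\section{Introduction}

A labeling scheme spreads a data structure over the vertices of a graph, so that a query can be answered from the pieces held by the few vertices it mentions. In a network whose nodes may crash, the first thing to ask is whether two nodes can still reach each other. This paper shows that little machinery is needed to answer that question from short labels.

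Fix an undirected $n$-vertex graph $G=(V,E)$ and an integer $f\ge1$. A \emph{query} is a triple $\ang{s,t,F}$ with $s,t\in V$, $F\subseteq V$ and $|F|\le f$. An \emph{$f$-vertex fault tolerant} ($f$-VFT) connectivity labeling gives each vertex a bit string, so that the strings of $F\cup\{s,t\}$ tell whether $s$ and $t$ are connected in $G-F$. The goal is to keep the longest string short. In the edge fault tolerant (EFT) version, $F$ consists of edges, and edges are labeled too.

The model goes back to Courcelle and Twigg~\cite{CT07}. For edge faults, Dory and Parter~\cite{DP21} gave two randomized schemes, with $O(f+\log n)$ and $O(\log^3 n)$ bits. Long, Pettie and Saranurak~\cite{LPS26} recently obtained $O(\log^2 n)$ bits deterministically. For vertex faults, Parter and Petruschka~\cite{PP22} achieved polylogarithmic length for $f\le2$. The general case was settled by Parter, Petruschka and Pettie~\cite{PPP24}, whose main theorem is a randomized polynomial-time scheme with $O(f^3\log^5 n)$-bit labels. They also gave a deterministic scheme with $O(f^7\log^{13}n)$ bits and an $\Omega(f)$ lower bound. The two upper bounds were improved to $O(f^2\log^6 n)$ and $O(f^4\log^{7.5}n)$ in~\cite{LPS25}, and Long~\cite{Lon26} has since reached $\tilde O(f^2)$ bits deterministically.

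\paragraph{Hierarchies and Shortcuts.}
The schemes of~\cite{PPP24,LPS25,Lon26} follow a common plan. They build a hierarchy of low-degree trees, represent its fault-free pieces by shortcut edges, and sparsify the shortcuts. In~\cite{PPP24}, the Duan--Pettie hierarchy~\cite{DuanP20} is coarsened in $f+1$ different ways, and specialized sketches support Bor\r{u}vka's algorithm on the shortcut graph. Vertex-expander hierarchies are introduced in~\cite{LPS25}. Long~\cite{Lon26} removes some steps of these proofs by exploiting expansion further. For centralized oracles, Bhattacharya, Farokhnejad, Saranurak and Wang~\cite{BFSW26} have simplified the construction of the low-degree hierarchy itself. One may ask whether the plan is needed at all.

\begin{question}\label{q:main}
Is there an elementary reduction from VFT labels to EFT labels that loses only a factor of $\poly(f,\log n)$?
\end{question}

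\subsection{Our Results}

We answer Question~\ref{q:main} positively, and obtain the main theorem of~\cite{PPP24} with a better bound.

\begin{theorem}\label{thm:main}
For every constant $c\ge1$ there is a randomized polynomial-time algorithm that computes $f$-VFT connectivity labels of
\[
O(f^3\log^2 n+f^2\log^4 n)\;=\;O(f^3\log^4 n)
\]
bits. Each query is answered from the labels in $\poly(f,\log n)$ time, and the answer is correct with probability at least $1-n^{-c}$.
\end{theorem}

The proof occupies Sections~\ref{sec:family}--\ref{sec:query} and relies on no outside result beyond the basic property of depth-first search (DFS). It needs no Steiner trees, expanders, shortcut edges or sparse certificates, and no simulation of Bor\r{u}vka's algorithm. We even include a proof of the EFT labels that we use. Since the reduction treats those labels as a black box, we can also replace them by the ones of~\cite{LPS26}.

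\begin{theorem}\label{thm:extras}
There are polynomial-time $f$-VFT connectivity labeling schemes that are (i) randomized, with the guarantees of Theorem~\ref{thm:main} and $O(f^2\log^4 n)$-bit labels, and (ii) deterministic, with $O(f^4\log^7 n)$-bit labels.
\end{theorem}

Part~(i) improves the randomized bound of~\cite{LPS25}. Part~(ii) implies the deterministic theorem of~\cite{PPP24}, although its dependence on $f$ is worse than that of~\cite{Lon26}.

\paragraph{Ideas from Earlier Work.}
The closest work is~\cite{PPP24}. From it we take the notions of affected pieces and of a query graph, the idea that vertices assumed not to fail may have large degree, and the sampling of whole pieces alongside single vertices. Sampling so as to miss the faults originates in~\cite{CK09,WY13}. Our portals resemble the way Duan and Pettie~\cite{DuanP20} replace a clique by a biclique. Kosinas~\cite{Kos23} used DFS trees for centralized vertex-failure oracles. Heavy paths are due to Sleator and Tarjan~\cite{ST83} and appear in the two-fault labels of~\cite{PP22}, and separators made of paths are familiar from parallel DFS~\cite{AA88}. Lemma~\ref{lem:eft} is due to Dory and Parter~\cite{DP21}, who build on~\cite{PT11}. What is new here, to our knowledge, is the family of subgraphs in Theorem~\ref{thm:family} and the reduction it yields.

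\subsection{Preliminaries}

We assume that $G$ is simple, $n\ge2$ and $f\le n$. Logarithms are binary. For $U\subseteq V$, we write $G[U]$ for the induced subgraph, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. In a rooted forest, every vertex counts as its own ancestor. The symbol $\oplus$ denotes addition of vectors over $\F_2$.

\section{Technical Overview}

\subsection{Basic Tools: Edge-Fault Labels and Heavy Paths}

If the failed vertices have constant degree in a subgraph $H$, then deleting them amounts to deleting $O(f)$ edges, and EFT labels can answer queries about $H-F$. We therefore cover $G$ by subgraphs and use those in which the faults have small degree. The difficulty is to combine the answers. An $s$-$t$ path may switch from one subgraph to another at a vertex whose label we do not have.

The heavy paths of a DFS tree solve this problem. They have maximum degree $2$, so we can put all of them in \emph{every} subgraph. Let $W$ be the union of the heavy paths met on the way from the root to $F\cup\{s,t\}$. The faults cut these paths into $O(f\log n)$ segments. Each segment begins at the top of a heavy path or just below a fault, so the query labels can carry the EFT labels of its first vertex. We call such a vertex a \emph{landmark}. Thus we can switch subgraphs at any surviving vertex of $W$. The DFS property ensures that the components of $G-W$ are fault-free subtrees, which we call \emph{clusters}.

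\subsection{First Attempt: Sampling Vertices and Clusters}

Between consecutive visits to $W$, a path uses either one edge or one cluster. Sample vertices and clusters at rate about $1/f$, and add the subgraph they induce to the heavy paths. Unsampled vertices then have degree at most $2$. A passage from $x$ to $y$ through a cluster $D$ is captured if $x$, $D$ and $y$ are sampled and no fault is, which has probability $\Omega(1/f^3)$. This leads to $O(f^3\log^2 n)$ subgraphs. With the $O(\log^3 n)$-bit edge labels of~\cite{DP21}, it already gives the bound $O(f^3\log^5 n)$ of~\cite{PPP24}.

\subsection{Resolution: Portals and Detours}

One more rule saves a factor of $f$, and lets us use the simplest EFT labels instead. Designate up to $2f$ neighbors of each cluster $D$ as its \emph{portals}. If exactly two portals are sampled, join them by one path through $D$, whether or not $D$ is sampled. This raises degrees in $D$ by at most $2$. Now two portals are joined with probability $\Omega(1/f^2)$. Any other neighbor of $D$ only has to reach \emph{some} portal. This also has probability $\Omega(1/f^2)$, because one of the $2f$ portals is sampled with constant probability.

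\subsection{Organization}

Section~\ref{sec:family} constructs the subgraphs, Section~\ref{sec:labels} defines the labels, and Section~\ref{sec:query} decodes them. Section~\ref{sec:extras} proves Theorem~\ref{thm:extras}, and Section~\ref{sec:conclusion} lists open problems.

\section{A Family of Low-Degree Subgraphs}\label{sec:family}

The following theorem is the whole graph-theoretic content of the scheme.

\begin{theorem}[Low-Degree Subgraphs]\label{thm:family}
Let $c\ge1$ be a constant. In randomized polynomial time one can compute, for each vertex $v$, a set $\Lambda(v)\ni v$ of $O(\log n)$ \emph{landmarks}, and for $i=1,\dots,M$ with $M=O(f^2\log^2 n)$, a set $A_i\subseteq V$ and a spanning subgraph $H_i$ of $G$, with the following properties.
\begin{enumerate}
\item Every vertex outside $A_i$ has degree at most $4$ in $H_i$.
\item Fix a query $\ang{s,t,F}$ with $s,t\notin F$, and call $i$ \emph{safe} if $A_i\cap F=\emptyset$. Let the \emph{query graph} $G^*$ have vertex set
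\[
\Lambda=\Bigl(\bigcup_{v\in F\cup\{s,t\}}\Lambda(v)\Bigr)-F,
\]
with two vertices adjacent if they are connected in $H_i-F$ for some safe $i$. If $s,t$ are connected in $G-F$, then they are connected in $G^*$ with probability at least $1-n^{-c}$.
\end{enumerate}
\end{theorem}

We first give the construction, and then analyze a fixed query.

\subsection{The Construction}

\paragraph{Heavy paths and landmarks.}
Let $T$ be a DFS forest of $G$. Every edge of $G$ joins a vertex to one of its ancestors in $T$. For each non-leaf, choose a child with the largest subtree as its \emph{heavy child}. The edges to heavy children are \emph{heavy}, and the other edges of $T$ are \emph{light}. The heavy edges partition $V$ into \emph{heavy paths}, some of them single vertices. The top vertex of a heavy path is its \emph{head}.

The \emph{level} of a vertex is the number of light edges between it and its root. Descending a light edge at least halves the subtree size, so all levels are smaller than $h=\lfloor\log n\rfloor+1$. A vertex of level $j$ has exactly one head of each level $0,\dots,j$ among its ancestors. Let $\Lambda(v)$ consist of $v$, its heavy child (if any), and all heads that are ancestors of $v$. Then $|\Lambda(v)|\le h+2$.

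\paragraph{Clusters and blocks.}
A \emph{cluster of level $\ell$} is the set $D$ of descendants of a head of level $\ell$. The graph $G[D]$ is connected. By the DFS property, $N(D)$ consists of proper ancestors of the head, and these have level less than $\ell$. For each cluster $D$, fix a set $Z(D)\subseteq N(D)$ of $\min\{2f,|N(D)|\}$ \emph{portals}.

For $0\le\ell\le h$, the clusters of level $\ell$ and the singletons $\{v\}$ with $v$ of level less than $\ell$ form a partition $\B_\ell$ of $V$. We call its parts \emph{blocks}. All blocks of $\B_h$ are singletons. If $D$ is a cluster of level $\ell$, then every vertex of $N(D)$ is a singleton block of $\B_\ell$.

\paragraph{The subgraphs.}
Let $p=1/(4f)$. A \emph{trial at level $\ell$} samples each block of $\B_\ell$ independently with probability $p$. Let $A$ be the union of the sampled blocks. The trial's subgraph $H$ has vertex set $V$ and consists of
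\begin{itemize}
\item all heavy edges;
\item all edges of $G[A]$;
\item for each cluster $D$ of level $\ell$ with exactly two portals in $A$, one \emph{detour}: a simple path between these two portals whose internal vertices lie in $D$.
\end{itemize}
Detours exist because $G[D]$ is connected. We run $m=\lceil 8(c+3)p^{-2}\ln n\rceil$ independent trials at each level $0,\dots,h$. This gives the $M=(h+1)m=O(f^2\log^2 n)$ pairs $(A_i,H_i)$.

A vertex outside $A$ meets at most two heavy edges and no edge of $G[A]$. It is not the end of a detour. It is internal to at most one detour, since clusters of the same level are disjoint. Its degree is therefore at most $4$, which is Part~1 of Theorem~\ref{thm:family}.

\subsection{Affected Paths and the Query Graph}

Fix a query $\ang{s,t,F}$ with $s,t\notin F$. A heavy path is \emph{affected} if its head is an ancestor of a vertex of $F\cup\{s,t\}$. Let $W$ be the set of vertices on affected paths, so that $F\cup\{s,t\}\subseteq W$.

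\begin{lemma}\label{lem:W}
Every component of $G-W$ is a cluster. Every $x\in W-F$ is joined to some $\lambda(x)\in\Lambda$ by a path of heavy edges that avoids $F$, where $\lambda(s)=s$ and $\lambda(t)=t$.
\end{lemma}

\begin{proof}
The set $W$ is closed under taking ancestors, so each component of $T-W$ consists of all descendants of some vertex $r$. This $r$ is a root or has its parent in $W$. As $W$ is a union of heavy paths, $r$ is a head, and the component is a cluster. By the DFS property, no edge of $G$ joins two of these components.

Next, walk up the heavy path from $x$, and let $\lambda(x)$ be the first vertex of $\Lambda$ encountered, possibly $x$ itself. The walk stops before it can enter a fault, because a surviving heavy child of a fault is in $\Lambda$. It cannot leave the heavy path, because a surviving head of an affected path is in $\Lambda$.
\end{proof}

Call $x,y\in W-F$ \emph{linked} if they are connected in $H_i-F$ for some safe $i$. For a component $D$ of $G-W$, note that $D\cap F=\emptyset$ and $N(D)\subseteq W$.

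\begin{lemma}\label{lem:links}
With probability at least $1-n^{-c}$, the following hold, where $D$ ranges over all components of $G-W$.
\begin{itemize}
\item[(a)] The ends $x,y$ of every edge of $G[W-F]$ are linked.
\item[(b)] Every two distinct vertices $x,y\in Z(D)-F$ are linked.
\item[(c)] Every $x\in N(D)-(Z(D)\cup F)$ is linked to some vertex of $Z(D)-F$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that each single requirement is met with probability at least $p^2/8$ by one trial at a suitable level. At any level, at most $f$ blocks meet $F$. The trial is safe if none of them is sampled, which has probability at least $1-fp=3/4$. In each case below, the events we combine concern disjoint sets of blocks, so they are independent.

\underline{Part (a).} Use level $h$. With probability at least $3p^2/4$, the trial is safe and samples $x$ and $y$. Then the edge lies in $G[A]$.

\underline{Part (b).} Use the level of $D$. With probability at least $p^2(1-3fp)=p^2/4$, the trial samples $x$ and $y$, but no other portal of $D$ and no block that meets $F$. Then it is safe, and its detour through $D$ joins $x$ to $y$ and avoids $F$.

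\underline{Part (c).} Use the level of $D$. Here $Z(D)\ne N(D)$, so $|Z(D)|=2f$ and $|Z(D)-F|\ge f$. Hence some $z\in Z(D)-F$ is sampled with probability at least $1-(1-p)^f\ge1-e^{-1/4}>1/5$. With probability at least $\frac15\cdot\frac34\cdot p^2>p^2/8$, the trial is also safe and samples both $\{x\}$ and $D$. Then $x$ and $z$ are connected through $D$ in $G[A]$.

So a given requirement is missed by all $m$ trials at its level with probability at most $(1-p^2/8)^m\le n^{-(c+3)}$. There are at most $n^2$ requirements from (a), and at most $n^2$ for each of the fewer than $n$ components $D$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}, Part 2]
Assume (a)--(c), and take an $s$-$t$ path in $G-F$. Let $x,y$ be consecutive vertices of $W$ on it. Either they are adjacent, and so linked by (a), or the path between them runs inside one component $D$ of $G-W$. In the second case $x,y\in N(D)-F$, and (b) and (c) join them by a chain of at most three links. Thus $s$ and $t$ are joined by a chain of links in $W-F$.

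Every $H_i$ contains all heavy edges. Hence, if $u$ and $w$ are linked, Lemma~\ref{lem:W} shows that $\lambda(u)$ and $\lambda(w)$ are equal or adjacent in $G^*$. Applying $\lambda$ to the chain gives an $s$-$t$ walk in $G^*$.
\end{proof}

\section{Labeling}\label{sec:labels}

\subsection{Labels for Edge Faults}

We use the cycle-space labels of Dory and Parter, and include their short proof.

\begin{lemma}[\cite{DP21}]\label{lem:eft}
Let $H$ be an $n$-vertex graph and $b\ge1$ an integer. In randomized time $\poly(n,b)$ one can give its vertices $O(\log n)$-bit labels and its edges $(b+O(\log n))$-bit labels with the following property. Fix $X\subseteq E(H)$. With probability at least $1-2^{|X|-b}$, for all vertices $x,y$, a polynomial-time decoder correctly decides from the labels of $x$, $y$ and $X$ whether $x,y$ are connected in $H-X$.
\end{lemma}

\begin{proof}
Let $S$ consist of a rooted spanning tree of each component of $H$, and number the vertices in preorder. For each edge $g\notin S$, let $C_g$ be the cycle it closes with $S$, and draw $\rho_g\in\F_2^b$ uniformly and independently. For an edge $e$ and an edge set $Y$, put
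\[
\phi(e)=\bigoplus_{g\,:\,e\in C_g}\rho_g,
\qquad
\phi(Y)=\bigoplus_{e\in Y}\phi(e)=\bigoplus_{g\,:\,|Y\cap C_g|\text{ odd}}\rho_g .
\]
A vertex stores its number and the number of its root. An edge $e$ stores $\phi(e)$ and, if $e\in S$, the interval of numbers in the subtree below it.

A \emph{cut} is the set of edges leaving some vertex set. A cut meets every cycle in an even number of edges. Conversely, suppose that every $|Y\cap C_g|$ is even. Let $U$ be the set of vertices whose $S$-path to the root has an odd number of $Y$-edges. An edge of $S$ leaves $U$ exactly when it is in $Y$, and parity around $C_g$ gives the same for each $g\notin S$. So $Y$ is a cut. Consequently $\phi(Y)=0$ if $Y$ is a cut, and $\phi(Y)$ is uniform otherwise. With probability at least $1-2^{|X|-b}$, the subsets $Y\subseteq X$ with $\phi(Y)=0$ are exactly the cuts contained in $X$.

If $x,y$ have different roots, they are disconnected. Otherwise, let $P$ be the $S$-path between them. An edge lies on $P$ exactly when it stores an interval containing precisely one of $x,y$. A cut separates $x$ from $y$ exactly when it meets $P$ in an odd number of edges, and $x,y$ are disconnected in $H-X$ exactly when some cut contained in $X$ separates them. The decoder therefore reports \emph{disconnected} if and only if some $Y\subseteq X$ has $\phi(Y)=0$ and $|Y\cap P|$ odd. This is a linear system over $\F_2$ in $|X|$ unknowns, which Gaussian elimination solves.
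\end{proof}

\subsection{The Labels}

Compute the landmarks and the pairs $(A_i,H_i)$ of Theorem~\ref{thm:family}. Apply Lemma~\ref{lem:eft} to each $H_i$, using fresh randomness and $b=4f+\lceil\log(Mn^c)\rceil=O(f+\log n)$. Denote the resulting labels by $L_i(\cdot)$. Vertices are named by the integers $1,\dots,n$.

\begin{algorithm}[H]
\caption{The label $L(v)$ of a vertex $v$}
\begin{algorithmic}[1]
\State \textbf{store} the name of $v$ and the names of all vertices in $\Lambda(v)$
\For{$i=1$ to $M$}
  \State \textbf{store} $L_i(x)$ for each $x\in\Lambda(v)$
  \State \textbf{store} a bit telling whether $v\in A_i$
  \If{$v\notin A_i$}
    \State \textbf{store} the endpoints of $e$ and $L_i(e)$, for each edge $e$ of $H_i$ incident to $v$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Length analysis.}
Each index $i$ contributes $O(\log n)$ vertex labels of $O(\log n)$ bits each. By Theorem~\ref{thm:family}(1), it also contributes at most four edge labels of $O(f+\log n)$ bits each. The total is
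\[
M\cdot O(f+\log^2 n)=O(f^3\log^2 n+f^2\log^4 n).
\]

\section{Answering Queries}\label{sec:query}

Suppose we are given the labels of $\ang{s,t,F}$. If $s$ or $t$ belongs to $F$, we answer \emph{disconnected}. Otherwise we build the query graph $G^*$ as follows.

The labels list the set $\Lambda$ and show which indices are safe. For a safe $i$, let $X_i$ be the set of edges of $H_i$ incident to $F$. Since $A_i\cap F=\emptyset$, we have $|X_i|\le4f$, and we hold $L_i(e)$ for all $e\in X_i$. We also hold $L_i(x)$ for all $x\in\Lambda$. Two vertices outside $F$ are connected in $H_i-F$ exactly when they are connected in $H_i-X_i$. So running the decoder of Lemma~\ref{lem:eft} on all pairs in $\Lambda$, for all safe $i$, yields the edges of $G^*$. We answer \emph{connected} if and only if $s,t$ are connected in $G^*$. This takes $\poly(f,\log n)$ time.

\paragraph{Correctness.}
Condition on the pairs $(A_i,H_i)$, which determine the sets $X_i$. By Lemma~\ref{lem:eft}, we construct $G^*$ correctly except with probability $M2^{4f-b}\le n^{-c}$. If $s,t$ are disconnected in $G-F$, then they are disconnected in $G^*$, because each $H_i$ is a subgraph of $G$. If they are connected in $G-F$, then by Theorem~\ref{thm:family}(2) they are connected in $G^*$, except with probability $n^{-c}$. The total error is at most $2n^{-c}$. Running the construction with $c+1$ in place of $c$ proves Theorem~\ref{thm:main}. \qed

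\section{Shorter Labels and Derandomization}\label{sec:extras}

This section is not needed for Theorem~\ref{thm:main}. It uses the following result, which we apply to each component of a graph separately.

\begin{theorem}[{\cite[Theorem 3.1 and Section 3.2]{LPS26}}]\label{thm:lps}
A deterministic polynomial-time algorithm gives the vertices of an $n$-vertex graph $H$ labels of $O(\log n)$ bits, and its edges labels of $O(\log^2 n)$ bits, with the following property. For all vertices $x,y$ and all $X\subseteq E(H)$, the labels of $x$, $y$ and $X$ determine, in $\poly(|X|,\log n)$ time, whether $x,y$ are connected in $H-X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:extras}]
\underline{Part (i).} Use Theorem~\ref{thm:lps} in place of Lemma~\ref{lem:eft}. Each index now contributes $O(\log^2 n)$ bits, for a total of $O(f^2\log^4 n)$.

\underline{Part (ii).} The only randomness left is the sampling of blocks. We replace it by the polynomial construction of Kautz and Singleton~\cite{KS64}, in the spirit of the hit-miss families of~\cite{KP21}. Take a prime $q$ with $3fh<q\le6fh$. At each level $\ell$, assign distinct polynomials $g_B$ of degree less than $h$ over $\F_q$ to the at most $n$ blocks $B\in\B_\ell$. For each $(a,b_1,b_2,b_3)\in\F_q^4$, run a trial that samples exactly the blocks with $g_B(a)\in\{b_1,b_2,b_3\}$. The degree bound of Theorem~\ref{thm:family}(1) holds for any choice of blocks.

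Consider any query, and up to three blocks of $\B_\ell$ that are disjoint from $F$. Two distinct polynomials agree at fewer than $h$ points. As $q>3fh$, there is a point $a$ at which none of these blocks has the same value as a block meeting $F$. Hence some safe trial samples all of them. Apply this to $\{x\},\{y\}$ for Lemma~\ref{lem:links}(a), and to $\{x\},D,\{y\}$ for (b) and (c), where in (c) we take any $y\in Z(D)-F$. The conclusions of Lemma~\ref{lem:links} then hold for every query, so all answers are correct. There are $(h+1)q^4=O(f^4\log^5 n)$ trials, and each costs $O(\log^2 n)$ bits.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The heavy paths of a DFS tree, together with random sampling, reduce vertex-fault connectivity labels to edge-fault labels. We close with two questions that the reduction leaves open.

\paragraph{Linear Dependence on $f$.}
Our factor $f^2$ comes from sampling two prescribed blocks at once, while the lower bound of~\cite{PPP24} is $\Omega(f)$. Do $\tilde O(f)$ bits suffice?

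\paragraph{Deterministic Families.}
Section~\ref{sec:extras} uses $\tilde O(f^4)$ subgraphs and makes no use of the detours. Can a smaller deterministic family give an equally short proof of Long's $\tilde O(f^2)$ bound~\cite{Lon26}?

\end{document}
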